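\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathcal S}
\newcommand{\RR}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Var}{Var}

\title{Shock solutions for the information geometric regularization\\ of compressible flow with an arbitrary equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
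The information geometric regularization (IGR) replaces shocks of the compressible Euler equations by continuous layers, using an elliptic pressure correction in place of viscosity. Barham, Tran, Southworth, and Sch\"afer constructed these layers for Lax shocks whose pressure is convex along the traveling-wave curve, and proved uniqueness among monotone profiles. This leaves open which shocks have a layer, and whether monotonicity is needed.

We answer both questions. For any $C^{1,1}$ equation of state, a Rankine--Hugoniot discontinuity with nonzero mass flux has an IGR profile if and only if it satisfies a strict chord condition. For compressive shocks, this is exactly the condition for a viscous profile without heat conduction. No convexity is assumed, and the sonic set is arbitrary. The criterion fails in $C^{1,\theta}$ for every $\theta<1$, and we give a necessary and sufficient condition that holds for every continuous equation of state. The monotone profile is always unique modulo translation. For $C^2$ pressures, it is continuously differentiable exactly when the pressure along the traveling-wave curve has negative second derivative at every sonic density. Uniqueness without monotonicity is always false. In the convex case we parametrize all weak profiles by compact null sets with labeled gaps, and show that a one-sided bound on the velocity gradient selects the monotone compressive one.
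\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Shock layers for a general equation of state}

The Rankine--Hugoniot relations admit more discontinuities than occur in a gas. A classical way to choose among them is to ask which ones are limits of traveling waves of a regularized system. For fluids with convex isentropes, this question goes back to the work of Bethe, Weyl, and Gilbarg \cite{Bethe,Weyl,Gilbarg}, and the answer is the compressive Lax shocks.

Convexity can fail in real materials, for instance near phase transitions, where the pressure may also have kinks \cite{MP}. A shock can then pass through several sonic states, or be sonic at an end state. The Lax inequalities no longer decide admissibility. They are replaced by the conditions of Oleinik, Wendroff, and Liu \cite{Oleinik,Wendroff,Liu}, which involve all intermediate states. Whether a given regularization respects these conditions has to be checked case by case: Pego \cite{Pego} showed that an admissible shock in a heat-conducting fluid with a nonconvex equation of state may have no shock layer.

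\subsection{Information geometric regularization (IGR)}

IGR was introduced by Cao and Sch\"afer \cite{CS1}. It adds to the pressure a nonlocal term, called the entropic pressure, which opposes the collision of particle paths. It has global strong solutions in the one-dimensional pressureless case \cite{CS2}, and it is the basis of recent numerical methods for flows with shocks \cite{RWBS,EABS,Sch}.

The closest work to ours is that of Barham, Tran, Southworth, and Sch\"afer \cite{BTSS}, which to our knowledge contains the only previous existence theorem for IGR shock profiles with pressure. They reduce the traveling-wave problem to a scalar equation for the density, in which the equation of state enters through a reduced pressure $p(R)$. They assume the strict Lax inequalities, that $p\in C^2$ is convex, and that $p''$ is Lipschitz near the sonic density, which is then unique. They prove that there is exactly one monotone profile modulo translation, and that its slope is infinite at the sonic point. Convexity in the density is a stronger requirement than genuine nonlinearity. It excludes, for example, $p=R^\gamma$ with $0<\gamma<1$.

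We remove all of these hypotheses and determine exactly when a profile exists. We also drop the restriction to monotone profiles. Composite weak traveling waves are known for related equations. Lenells \cite{Lenells} classified them for the Camassa--Holm equation. Pu, Pego, Dutykh, and Clamond \cite{PPDC} found weakly singular shocks and cusped waves in a regularized shallow-water system. Guelmame, Junca, Clamond, and Pego \cite{GJCP} showed that among the many traveling waves of a regularized Burgers equation, only the monotone shock layers are dissipative. The ideas of joining pieces at singular points and of selecting by an Oleinik-type inequality, both used in Section~\ref{sec:nonmono}, come from these papers.

\subsection{Reduction to a linear equation}

In \cite{BTSS}, the density serves as the independent variable on each side of the sonic point, and the squared slope solves a linear equation. We use a variant of that linearization. The independent variable is the entropic pressure $S$, and the unknown is the square of the flux $W=\dot S/R$. The resulting equation makes sense for a continuous equation of state. It also applies to nonmonotone profiles, because $S$ is always $C^1$.

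Two difficulties are new. First, $W$ has to vanish wherever the profile meets the sonic set. This overdetermines the linear equation, and the compatibility condition is a divergence condition of Osgood type. Second, there may be infinitely many nonsonic intervals, and the times needed to cross them must be summable. We bound these times by the total variation of $p'$, without any expansion at the sonic points.

\subsection{Paper overview}

In Section~\ref{sec:tw}, we recall the profile equation, introduce the chord condition, and state the main theorem.

In Section~\ref{sec:structure}, we show that the entropic pressure is positive and decompose an arbitrary weak profile into explicit pieces.

In Section~\ref{sec:global}, we prove the existence criterion and the uniqueness of the monotone profile for continuous pressures. We then simplify the criterion for more regular pressures and compute the slope at sonic points.

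In Section~\ref{sec:nonmono}, we construct and classify the nonmonotone profiles. Appendix~\ref{app} verifies the chord condition for fluids satisfying Bethe's hypotheses.

\section{The traveling-wave problem for IGR shocks}\label{sec:tw}

The one-dimensional Euler--IGR system with parameter $\alpha>0$ is
\begin{equation}\label{eq:IGR}
\begin{aligned}
\rho_t+(\rho u)_x&=0,\\
(\rho u)_t+\big(\rho u^2+\tilde p(\rho,e)+\Sigma\big)_x&=0,\\
E_t+\big((E+\tilde p(\rho,e)+\Sigma)u\big)_x&=0,\\
\rho^{-1}\Sigma-\alpha(\rho^{-1}\Sigma_x)_x&=2\alpha u_x^2,
\end{aligned}
\end{equation}
where $E=\rho e+\frac12\rho u^2$ and $\tilde p$ is the equation of state. We recall the reduction of \cite{BTSS}. Let $(\rho,u,E,\Sigma)=(R,U,\mathcal E,S)(\xi)$ with $\xi=x-ct$. A dot denotes $d/d\xi$, and a prime denotes the derivative of any other function of one variable. The three conservation laws hold in distributions exactly when the fluxes
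\[
m=R(U-c),\qquad q=mU+\tilde p+S,\qquad k=(\mathcal E+\tilde p+S)U-c\mathcal E
\]
are constant. For $m\ne0$, this is equivalent to
\begin{equation}\label{eq:fields}
U=c+\frac mR,\qquad e=e(R):=e_0-\frac{q-mc}{R}+\frac{m^2}{2R^2},\qquad S=\cS(R),
\end{equation}
where $e_0=(k-qc)/m+c^2/2$ and
\begin{equation}\label{eq:calS}
\cS(R):=q-mc-\frac{m^2}{R}-p(R),\qquad p(R):=\tilde p\big(R,e(R)\big).
\end{equation}
We call $p$ the reduced pressure. The Rankine--Hugoniot relations say that both end states satisfy \eqref{eq:fields} with $S=0$. In particular, $\cS(R_\pm)=0$.

\subsection{The profile equation}

The last equation of \eqref{eq:IGR} becomes
\begin{equation}\label{eq:profile}
\dot W=\frac{S}{\alpha R}-\frac{2m^2}{R^4}\dot R^2,\qquad\text{where}\quad S=\cS(R),\quad W:=\frac{\dot S}{R}.
\end{equation}
The term subtracted on the right is $2\dot U^2$. The equation is invariant under $\xi\mapsto-\xi$, so we may take $R_-<R_+$ provided we allow both signs of $m$. The discontinuity is then compressive, $U_->U_+$, exactly when $m>0$. We write $I:=(R_-,R_+)$.

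\begin{definition}[Weak profile]\label{def:weak}
A weak profile is a positive function $R\in W^{1,2}_\loc(\RR)$, with values in the domain of $p$, such that $R(\xi)\to R_\pm$ as $\xi\to\pm\infty$, $\cS(R)\in W^{1,1}_\loc(\RR)$, and \eqref{eq:profile} holds in distributions.
\end{definition}

Through \eqref{eq:fields}, each weak profile gives a weak traveling-wave solution of \eqref{eq:IGR}. For $p\in C^1$, this is the definition in \cite{BTSS}, except that $R$ is not required to stay in $[R_-,R_+]$. The right side of \eqref{eq:profile} is locally integrable. Hence $W$ is locally absolutely continuous and $S\in C^1(\RR)$.

\subsection{The chord condition}

We say that the \emph{chord condition} holds if
\begin{equation}\label{eq:chord}
\cS(r)>0\qquad\text{for all }r\in I.
\end{equation}
Equivalently, the graph of $p$ against the specific volume $1/r$ lies strictly below the chord joining the end states.

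If $\Sigma$ is replaced by a viscous stress $-\nu u_x$, the profile equation becomes $\nu m\dot R=R^2\cS(R)$. For Lipschitz $p$, a viscous profile therefore exists if and only if $m\cS>0$ on $I$. For compressive shocks, this is \eqref{eq:chord}.

The Lax inequalities assumed in \cite{BTSS} amount to $m>0$ and $\cS'(R_-)>0>\cS'(R_+)$. They neither imply \eqref{eq:chord} nor follow from it. Indeed, by \eqref{eq:calS}, every Lipschitz function on $\bar I$ that vanishes at $R_\pm$ is the function $\cS$ of a barotropic pressure law, and this law is increasing if $m$ is large.

\subsection{Standing assumptions and main theorem}

\begin{assumption}\label{ass}
Throughout the paper:
\begin{itemize}
\item $\alpha>0$, $0<R_-<R_+$, and the end states satisfy the Rankine--Hugoniot relations with $m\neq0$;
\item $p$ is defined and continuous on an open subinterval of $(0,\infty)$ containing $\bar I$.
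\end{itemize}
\end{assumption}

We state the main result first for $C^{1,1}$ pressures, where it takes its simplest form.

\begin{theorem}[Existence, uniqueness, and regularity of IGR shock profiles]\label{thm:main}
Let $p\in C^{1,1}(\bar I)$. A weak profile exists if and only if the chord condition \eqref{eq:chord} holds. In that case:
\begin{enumerate}[label=\textup{(\roman*)}]
\item Modulo translation, there is exactly one monotone weak profile $R$. It is strictly increasing, and it is the unique minimizer of $\int_\RR\dot U^2\,d\xi$ among all weak profiles.
\item If $p\in C^2(\bar I)$, then $R$ is $C^2$ where $\cS'(R)\neq0$, and $\dot R:\RR\to(0,\infty]$ is continuous. At a point where $\cS'(R)=0$,
\begin{equation}\label{eq:sonic-slope}
\dot R^2=\begin{cases}\dfrac{\cS(R)}{\alpha\,|p''(R)|},&p''(R)<0,\\[2ex]+\infty,&p''(R)\ge0.\end{cases}
\end{equation}
The second case occurs at only finitely many points.
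\item There are uncountably many nonmonotone weak profiles modulo translation. Among them are profiles $\widetilde R$ with $\|\widetilde R-R\|_{W^{1,2}(\RR)}$ arbitrarily small.
\end{enumerate}
\end{theorem}

The class $C^{1,1}$ cannot be replaced by $C^{1,\theta}$ for any $\theta<1$, even for convex $p$ (Example~\ref{ex:holder}). Theorem~\ref{thm:general} gives the necessary and sufficient condition for existence, and the uniqueness of the monotone profile, under Assumption~\ref{ass} alone. Theorem~\ref{thm:main} follows from that theorem, Corollary~\ref{cor:kinks}, and Propositions~\ref{prop:BV}, \ref{prop:regularity}, and~\ref{prop:nonunique}.

\begin{remark}[Comparison with viscosity]
For $p\in C^{1,1}$, a compressive shock has an IGR profile exactly when it has a viscous one. For $m<0$, the two regularizations disagree. A rarefaction shock with a viscous profile has $\cS<0$ on $I$, so it has no IGR profile, monotone or not. The time reversal of an admissible compressive shock does have an IGR profile, as it does for the regularization studied in \cite{PPDC}.
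\end{remark}

\section{Structure of weak IGR shock profiles}\label{sec:structure}

In this section $p$ is only continuous, and profiles need not be monotone. We write $|E|$ for Lebesgue measure and use the following standard facts \cite{Leoni}. A locally absolutely continuous function $f$ on an interval maps null sets to null sets, has $f'=0$ a.e.\ on each level set, and satisfies the area formula
\begin{equation}\label{eq:area}
\int g(f)\,|f'|=\int g(r)\,\#f^{-1}(r)\,dr\qquad\text{for Borel }g\ge0.
\end{equation}
A continuous monotone function that maps null sets to null sets is locally absolutely continuous. The critical values of a $C^1$ function of one variable form a null set.

\subsection{Positivity of the entropic pressure}

\begin{lemma}[Necessity of the chord condition]\label{lem:positive}
If $R$ is a weak profile, then $S>0$ on $\RR$, $R(\RR)=I$, and $W(\xi)\to0$ as $\xi\to\pm\infty$. In particular, \eqref{eq:chord} holds.
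\end{lemma}

\begin{proof}
The density lies between two positive constants, $S\to0$ at $\pm\infty$, and
\begin{equation}\label{eq:super}
\dot W\le\frac{S}{\alpha R}\qquad\text{a.e.}
\end{equation}
If $S$ took a negative value, it would have a negative minimum at some $\xi_0$. Then $W(\xi_0)=0$, and \eqref{eq:super} gives $\dot S<0$ just to the right of $\xi_0$, which is impossible. Thus $S\ge0$.

Suppose $S(\xi_0)=0$. Again $W(\xi_0)=0$, so $\dot S(\xi)\le C\int_{\xi_0}^\xi S$ for $\xi>\xi_0$. Gronwall's inequality, applied to $S+\int_{\xi_0}^\xi S$, gives $S=0$ for $\xi>\xi_0$. By reflection, $S\equiv0$. Then \eqref{eq:profile} forces $\dot R=0$, contradicting $R_-\ne R_+$. Hence $S>0$. The interval $R(\RR)$ contains $I$ and omits $R_\pm$, so it equals $I$.

Finally, fix $\varepsilon>0$. For large $|\xi|$, \eqref{eq:super} gives $\dot W\le\varepsilon/2$ on $[\xi-1,\xi+1]$. If $W(\xi)\ge\varepsilon$, then $W\ge\varepsilon/2$ on $[\xi-1,\xi]$. If $W(\xi)\le-\varepsilon$, then $W\le-\varepsilon/2$ on $[\xi,\xi+1]$. In either case $S$ changes by at least $\varepsilon R_-/2$ on that interval, which is impossible for large $|\xi|$.
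\end{proof}

For the rest of this section we assume \eqref{eq:chord}.

\subsection{Branches and the linear first-order equation}

\begin{definition}[Sonic set and branches]
A density $r\in I$ is \emph{regular} if $\cS$ is injective on an open interval around $r$ and its inverse there is of class $W^{1,2}$. The remaining densities form the \emph{sonic set} $K$, which is closed in $I$. The components of $I\setminus K$ are the \emph{branches}.
\end{definition}

We will see that $K=\{r\in I:\cS'(r)=0\}$ when $p\in C^{1,1}$. On a branch $J$, the function $\cS$ is continuous and locally injective, hence strictly monotone. We write
\[
\cS(J)=(s_J^0,s_J^1),\qquad \phi_J:=(\cS|_J)^{-1}\in W^{1,2}_\loc(s_J^0,s_J^1),\qquad \kappa_J:=\frac{4m^2(\phi_J')^2}{\phi_J^3}\in L^1_\loc(s_J^0,s_J^1).
\]
The \emph{top} of $J$ is the endpoint at which $\cS=s^1_J$. Since $s_J^1>0$, the top lies in $I$, and hence in $K$.

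Suppose that on some interval $R=\phi_J(S)$, where $S$ is $C^1$ with $\dot S\ne0$, and write $W^2=Y(S)$. If either $W$ or $Y$ is locally absolutely continuous, then so is the other, and a.e.
\[
Y'(S)=\frac{2\dot W}{R},\qquad \dot R^2=\phi_J'(S)^2R^2\,Y(S).
\]
On such an interval, \eqref{eq:profile} is therefore equivalent to
\begin{equation}\label{eq:linear}
Y'(s)+\kappa_J(s)Y(s)=\frac{2s}{\alpha\,\phi_J(s)^2}.
\end{equation}

\begin{lemma}[Solution formula]\label{lem:Y}
Let $s_J^0\le\sigma<\sigma'\le s_J^1$. The only locally absolutely continuous solution of \eqref{eq:linear} on $(\sigma,\sigma')$ with $Y(\sigma+)=0$ is
\begin{equation}\label{eq:Y}
Y_{J,\sigma}(s):=\frac2\alpha\int_\sigma^s\frac{t}{\phi_J(t)^2}\exp\Big(-\int_t^s\kappa_J\Big)\,dt.
\end{equation}
It satisfies
\begin{equation}\label{eq:Ybound}
0<Y_{J,\sigma}(s)\le\frac{s^2-\sigma^2}{\alpha R_-^2}\qquad(\sigma<s<s^1_J).
\end{equation}
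Moreover, $Y_{J,\sigma}(s)\to0$ as $s\uparrow s_J^1$ if and only if
\begin{equation}\label{eq:osgood}
\int_s^{s_J^1}\phi_J'(t)^2\,dt=\infty\qquad\text{for }s\in(s_J^0,s_J^1).
\end{equation}
\end{lemma}

\begin{proof}
Differentiation shows that \eqref{eq:Y} is a solution, and \eqref{eq:Ybound} follows from $\kappa_J\ge0$. The modulus of a nonzero homogeneous solution is positive and nonincreasing, so it cannot tend to zero at $\sigma$. This proves uniqueness. By dominated convergence, the limit of $Y_{J,\sigma}$ at $s_J^1$ is the integral \eqref{eq:Y} with $s=s_J^1$. It is zero if \eqref{eq:osgood} holds and positive otherwise.
\end{proof}

We call \eqref{eq:osgood} the \emph{Osgood condition}, in view of its form \eqref{eq:osgood2} below. We abbreviate $Y_J:=Y_{J,s_J^0}$.

\begin{definition}[Arcs, crossings, and excursions]
An \emph{arc of type} $(J,\sigma)$ is a function $R=\phi_J(S)$, where $S$ is a $C^1$ diffeomorphism of an open interval onto $(\sigma,s_J^1)$ with
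\[
|\dot S|=\phi_J(S)\sqrt{Y_{J,\sigma}(S)}.
\]
Its \emph{lower} and \emph{upper} ends are those where $S\to\sigma$ and $S\to s_J^1$. A \emph{crossing} of $J$ is an arc of type $(J,s_J^0)$. An \emph{excursion} of type $(J,\sigma)$, where $\sigma>s_J^0$, consists of an arc of that type, its lower endpoint, and its mirror image in that point.
\end{definition}

By separation of variables, an arc of each type exists and is unique up to translation and reflection. If $\sigma>s_J^0$, then $Y_{J,\sigma}(s)$ is comparable to $s-\sigma$ near $\sigma$, so the lower endpoint is finite. A crossing runs from one end of $J$ to the other. An excursion leaves the top of $J$, turns at the density $\phi_J(\sigma)$, and returns to the top.

Every arc solves \eqref{eq:profile}. If \eqref{eq:osgood} holds, then $W\to0$ at both of its ends. Integrating \eqref{eq:profile} over the arc then gives
\begin{equation}\label{eq:arc-energy}
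\int\frac{S}{\alpha R}\,d\xi=2\int\dot U^2\,d\xi=\frac12\int_\sigma^{s_J^1}\kappa_J\sqrt{Y_{J,\sigma}}\,ds\ \in(0,\infty].
\end{equation}

\subsection{Decomposition and gluing}

Define
\begin{equation}\label{eq:z}
z(r):=\Big(\frac{r^3\,\cS(r)}{2\alpha m^2}\Big)^{1/2},\qquad r\in I.
\end{equation}
The right side of \eqref{eq:profile} vanishes exactly when $|\dot R|=z(R)$.

\begin{theorem}[Characterization of weak profiles]\label{thm:structure}
Assume \eqref{eq:chord}. Let $D$ be an open interval, and let $R:D\to I$ be continuous, with limits $R_-$ and $R_+$ at the left and right ends of $D$. Then $R$ is a weak profile (in particular, $D=\RR$) if and only if all of the following hold:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\cS(K)|=0$, and every branch satisfies \eqref{eq:osgood};
\item on each component of $R^{-1}(I\setminus K)$, the function $R$ is a crossing or an excursion;
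\item $R$ is locally absolutely continuous, and $|\dot R|=z(R)$ a.e.\ on $R^{-1}(K)$.
\end{enumerate}
Every weak profile contains a crossing of every branch.
\end{theorem}

\begin{proof}
In Steps 1--3, $R$ is a weak profile.

\emph{Step 1: the set $\{W\ne0\}$ consists of arcs.}
Let $A$ be a component of $\{W\neq0\}$. Then $S$ is a $C^1$ diffeomorphism of $A$ onto an interval $(\sigma,\sigma')$. The function $\phi:=R\circ(S|_A)^{-1}$ is in $W^{1,2}_\loc$ and satisfies $\cS(\phi(s))=s$. Hence $R(A)$ is an open interval of regular densities. It lies in one branch $J$, and $\phi=\phi_J$ on $(\sigma,\sigma')$.

Now $W\to0$ at both ends of $A$, by continuity at a finite end and by Lemma~\ref{lem:positive} at an infinite one. Lemma~\ref{lem:Y} gives $W^2=Y_{J,\sigma}(S)$ on $A$. Since $Y_{J,\sigma}$ must tend to zero at $\sigma'$, the same lemma shows that $\sigma'=s_J^1$ and that $J$ satisfies \eqref{eq:osgood}. Thus $R|_A$ is an arc.

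\emph{Step 2: the sonic set.}
By Step 1, $W=0$ on $R^{-1}(K)$. Hence $\dot W=0$ a.e.\ on this set, which gives (c). Since $R(\RR)=I$, every element of $\cS(K)$ is a critical value of the $C^1$ function $S$. Thus $|\cS(K)|=0$.

\emph{Step 3: the branches.}
Let $B$ be a component of $R^{-1}(J)$. An arc from Step 1 that meets $B$ is contained in $B$. Its upper end is an end of $B$, because $R$ tends to the top of $J$ there. Hence $B$ contains at most two such arcs. Their union is dense in $B$: if $W$ vanished on a subinterval, then $S$ and $R=\phi_J(S)$ would be constant there, and \eqref{eq:profile} would give $S=0$.

If there are two arcs, they are separated by a single point $\xi_0$, which is the lower end of both. Both have type $(J,S(\xi_0))$, so $R|_B$ is an excursion. If there is one arc, it fills $B$. The limit of $R$ at its lower end is then not in $J$, so it is a crossing. This proves (b).

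Since $R$ runs from $R_-$ to $R_+$, for each branch $J$ there is a component of $R^{-1}(J)$ at whose two ends $R$ tends to different endpoints of $J$. This component is a crossing. By Step 1, $J$ satisfies \eqref{eq:osgood}, which completes (a).

\emph{Step 4: gluing.}
Conversely, assume (a)--(c). Let $\Omega\subset D$ be the union of the domains of the countably many arcs in (b). Put $S:=\cS(R)$, and set $W:=\dot S/R$ on $\Omega$ and $W:=0$ elsewhere. By \eqref{eq:Ybound},
\begin{equation}\label{eq:harnack}
|W|\le\frac{S}{\sqrt\alpha\,R_-}.
\end{equation}
The set $D\setminus\Omega$ consists of $R^{-1}(K)$ and the midpoints of the excursions, so $S(D\setminus\Omega)$ is null by (a). For $[a,b]\subset D$, it follows that
\[
|S(b)-S(a)|\le\big|S([a,b])\big|=\big|S([a,b]\cap\Omega)\big|\le\int_a^bR|W|\,d\xi.
\]
Thus $S$ is Lipschitz, with $|\dot S|\le R|W|$ a.e. Consequently $\dot S=RW$ a.e.\ on $D$.

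Let $G$ denote the right side of \eqref{eq:profile}. It is bounded above, and by (c) it vanishes a.e.\ outside $\Omega$. On each arc we have $\dot W=G$, and $W\to0$ at both ends by (a). If an arc meets $(a,b)$ in $(a',b')$, then $G$ is therefore integrable on $(a',b')$, with integral $W(b')-W(a')$. This number is zero except for the at most two arcs containing $a$ or $b$. Since $G$ is bounded above, we may sum over the arcs to get
\[
\int_a^bG\,d\xi=W(b)-W(a).
\]
In particular $G\in L^1_\loc(D)$. Hence $R\in W^{1,2}_\loc(D)$, and \eqref{eq:profile} holds on $D$.

Finally, $\log S$ is Lipschitz by \eqref{eq:harnack} and tends to $-\infty$ at both ends of $D$. Hence $D=\RR$.
\end{proof}

\section{Global existence, uniqueness, and regularity}\label{sec:global}

We first obtain the existence criterion for continuous pressures. We then show that it simplifies when $p'$ has bounded variation, and that it reduces to the chord condition when $p'$ is Lipschitz. Last, we compute the slope at sonic points.

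\subsection{The criterion for a continuous equation of state}

Assuming \eqref{eq:chord}, define a Borel measure on $I$ by
\begin{equation}\label{eq:ell}
\ell(E):=\int_{E\cap K}\frac{dr}{z(r)}+\sum_J\int_{\cS(E\cap J)}\frac{ds}{\phi_J(s)\sqrt{Y_J(s)}}.
\end{equation}
It is computed from $\cS$ by quadratures. It has no atoms, and $\ell(E)=0$ implies $|E|=0$, because each $\phi_J$ maps null sets to null sets.

\begin{theorem}[Existence and uniqueness for continuous pressures]\label{thm:general}
Under Assumption~\ref{ass}, a weak profile exists if and only if
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item the chord condition \eqref{eq:chord} holds;
\item $|\cS(K)|=0$, and every branch satisfies the Osgood condition \eqref{eq:osgood};
\item $\ell$ is finite on compact subsets of $I$.
\end{enumerate}
In that case there is exactly one monotone weak profile modulo translation. It is strictly increasing, and it is the inverse of $\Xi(r):=\int_{r_0}^rd\ell$, where $r_0\in I$ is arbitrary. Every weak profile satisfies
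\begin{equation}\label{eq:occupation}
|R^{-1}(E)|\ge\ell(E)\qquad\text{for all Borel sets }E\subset I,
\end{equation}
with equality for all $E$ if and only if it is monotone.
\end{theorem}

\begin{proof}
\emph{Step 1: necessity.}
Let $R$ be a weak profile. Lemma~\ref{lem:positive} and Theorem~\ref{thm:structure} give (C1) and (C2). Let $N(r):=\#R^{-1}(r)\ge1$. For $E\subset K$, Theorem~\ref{thm:structure}(c) and \eqref{eq:area} yield
\begin{equation}\label{eq:onK}
|R^{-1}(E)|=\int_{R^{-1}(E)}\frac{|\dot R|}{z(R)}\,d\xi=\int_E\frac{N(r)}{z(r)}\,dr\ge\ell(E).
\end{equation}
For $E\subset J$, the preimage of $E$ under a crossing of $J$ has measure exactly $\ell(E)$, and $R$ contains such a crossing. This proves \eqref{eq:occupation}. Compact subsets of $I$ have bounded preimages, so (C3) follows.

\emph{Step 2: the case of equality and uniqueness.}
If $R$ is monotone, then each $R^{-1}(J)$ is a single crossing, and $N=1$ outside a countable set. Equality then holds in \eqref{eq:occupation}. Since $\ell$ has no atoms, $R$ is strictly increasing, and
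\[
\xi_2-\xi_1=\Xi(R(\xi_2))-\Xi(R(\xi_1)).
\]
The function $\Xi$ is strictly increasing, so this determines $R$ up to translation.

Conversely, suppose that equality holds for all $E$. Then $N=1$ a.e.\ on $K$ by \eqref{eq:onK}, and no set $R^{-1}(J)$ has a second component. Thus $N=1$ a.e.\ on $I$. A nonmonotone profile takes every value in some interval at least three times, so $R$ is monotone.

\emph{Step 3: existence.}
Assume (C1)--(C3). Then $\Xi$ is a continuous, strictly increasing map of $I$ onto an open interval $D$. Let $R:=\Xi^{-1}$, so that $\ell(R(E))=|E|$ for Borel $E\subset D$. In particular, $R$ maps null sets to null sets, and it is locally absolutely continuous. By \eqref{eq:ell}, it is a crossing on each $\Xi(J)$. For Borel $E\subset\Xi(K)$,
\[
\int_E\dot R\,d\xi=|R(E)|=\int_{R(E)}z\,d\ell=\int_Ez(R)\,d\xi,
\]
so $\dot R=z(R)$ a.e.\ on $\Xi(K)$. By Theorem~\ref{thm:structure}, $R$ is a weak profile.
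\end{proof}

\begin{remark}[Dependence on $\alpha$]
The measure $\ell$ is proportional to $\sqrt\alpha$. Hence (C1)--(C3) do not depend on $\alpha$, and the scaling $R_\alpha(\xi)=R_1(\xi/\sqrt\alpha)$ observed in \cite{BTSS} persists. As $\alpha\to0$, these profiles converge to the Euler shock uniformly outside every neighborhood of the origin.
\end{remark}

\subsection{Pressures with a derivative of bounded variation}

Suppose that $p$ is Lipschitz on $\bar I$. On a branch, $\cS$ and $\phi_J$ both map null sets to null sets, so $\phi_J'\,\cS'(\phi_J)=1$ a.e. A change of variables shows that $1/\cS'\in L^1_\loc(J)$ and that \eqref{eq:osgood} is equivalent to
\begin{equation}\label{eq:osgood2}
\int\frac{dr}{|\cS'(r)|}\quad\text{diverges at the top of }J.
\end{equation}
This says that the gradient flow of $\cS$ does not reach the top in finite time.

\begin{proposition}[Summability and the variational principle]\label{prop:BV}
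Let $p$ be Lipschitz on $\bar I$ with $p'\in BV(I)$. A weak profile exists if and only if \eqref{eq:chord} holds and every branch satisfies \eqref{eq:osgood2}. The monotone profile then obeys
\begin{equation}\label{eq:energy-bound}
\int_\RR\dot U^2\,d\xi\le\sqrt2\,M\Big(m^2\int_I\frac{dr}{r^3}+\Var_I\cS'\Big),\qquad M^2:=\max_{r\in\bar I}\frac{r\,\cS(r)}{2\alpha m^2},
\end{equation}
and $\int_\RR\dot U^2\,d\xi$ is strictly larger for every nonmonotone weak profile.
\end{proposition}

\begin{proof}
Necessity is part of Theorem~\ref{thm:general}. Assume \eqref{eq:chord} and \eqref{eq:osgood2}, and take $\cS'$ right-continuous.

\emph{Step 1: the sonic set.}
Near a point where $\cS'$ is continuous and nonzero, $\cS$ is bi-Lipschitz. Hence $\cS'=0$ at all but countably many points of $K$, and $|\cS(K)|\le\int_K|\cS'|=0$. This gives (C2). Since $z(r)\le Mr$, we also have
\begin{equation}\label{eq:Kpart}
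\int_K\frac{\cS(r)}{\alpha r}\,d\ell=\int_K\frac{2m^2z(r)}{r^4}\,dr\le2Mm^2\int_K\frac{dr}{r^3}.
\end{equation}

\emph{Step 2: a pointwise bound on a branch.}
Fix $J$ and drop it from the notation. Let $\tau$ be a primitive of $\kappa$, and let $h:=|\cS'|\circ\phi$. Then $h=1/|\phi'|$ a.e., and the variation measure $|dh|$ has mass at most $\Var_J\cS'$. The right side of \eqref{eq:linear} satisfies
\[
\frac{2s}{\alpha\phi^2}=\frac{s\,\phi}{2\alpha m^2}\,h^2\kappa\le M^2h^2\kappa\qquad\text{a.e.}
\]
Define
\[
H(s):=h(s)+\int_{(s^0,s]}\exp\Big(\frac{\tau(t)-\tau(s)}4\Big)\,|dh|(t).
\]
For continuity points $t<s$ of $h$, we have $h(t)\le h(s)+|dh|((t,s])$. Since $\tau$ is increasing, this implies $h(t)\exp\big((\tau(t)-\tau(s))/4\big)\le H(s)$. By \eqref{eq:Y}, for a.e.\ $s$,
\[
Y_J(s)\le M^2H(s)^2\int_{s^0}^s\kappa(t)\exp\Big(\frac{\tau(t)-\tau(s)}2\Big)\,dt\le2M^2H(s)^2.
\]

\emph{Step 3: summation.}
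Fubini's theorem gives
\[
\int_{s^0}^{s^1}\kappa H\,ds\le\int_{s^0}^{s^1}\kappa h\,ds+4\Var_J\cS'=4m^2\int_J\frac{dr}{r^3}+4\Var_J\cS'.
\]
Applying \eqref{eq:arc-energy} to a crossing of $J$, we obtain
\[
\int_J\frac{\cS(r)}{\alpha r}\,d\ell=\frac12\int_{s^0}^{s^1}\kappa\sqrt{Y_J}\,ds\le2\sqrt2\,M\Big(m^2\int_J\frac{dr}{r^3}+\Var_J\cS'\Big).
\]
Sum over the branches and add \eqref{eq:Kpart}. It follows that $\int_I\cS(r)(\alpha r)^{-1}d\ell$ is at most twice the right side of \eqref{eq:energy-bound}. Since $\cS>0$ on $I$, (C3) holds, and a profile exists.

\emph{Step 4: minimality.}
For any weak profile, integrate \eqref{eq:profile} and use $W(\pm\infty)=0$ and \eqref{eq:occupation}:
\[
2\int_\RR\dot U^2\,d\xi=\int_\RR\frac{\cS(R)}{\alpha R}\,d\xi\ge\int_I\frac{\cS(r)}{\alpha r}\,d\ell.
\]
The last integral is finite and its integrand is positive. Equality therefore holds exactly when it holds in \eqref{eq:occupation} for all $E$, that is, for the monotone profile.
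\end{proof}

\begin{corollary}[Piecewise $C^{1,1}$ pressures]\label{cor:kinks}
Let $p$ be $C^{1,1}$ on each closed interval of a finite partition of $\bar I$. A weak profile exists if and only if \eqref{eq:chord} holds and there is no jump point $r\in I$ of $p'$ with
\begin{equation}\label{eq:kink}
p'(r-)\le\frac{m^2}{r^2}\le p'(r+).
\end{equation}
In particular, if $p\in C^{1,1}(\bar I)$, then \eqref{eq:chord} alone is necessary and sufficient, and $K=\{r\in I:\cS'(r)=0\}$.
\end{corollary}

\begin{proof}
Assume \eqref{eq:chord} and let $r\in I$. If a one-sided derivative of $\cS$ vanishes at $r$, then $|\cS'(r')|\le C|r'-r|$ on that side, so $1/|\cS'|$ is not integrable there. Hence $r\in K$, and a branch on that side with top $r$ satisfies \eqref{eq:osgood2}. If both one-sided derivatives are nonzero, then $r$ is regular exactly when they have the same sign.

Thus \eqref{eq:osgood2} fails exactly for the branches that reach their top with nonzero slope. There is such a branch with top $r$ if and only if $\cS'(r-)\ge0\ge\cS'(r+)$ and these two numbers are not both zero. Since $\cS'=m^2/r^2-p'$, this says that $r$ is a jump point satisfying \eqref{eq:kink}. Now apply Proposition~\ref{prop:BV}.
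\end{proof}

So a shock has no IGR profile if it passes from supersonic to subsonic at a kink of the pressure law, although it may have a viscous one. The same obstruction occurs for $C^1$ pressures.

\begin{example}[Sharpness of $C^{1,1}$]\label{ex:holder}
Let $0<\theta<1$, and take $m=\sqrt3$ and the barotropic law
\[
p(R)=3R+|R-1|^{1+\theta}.
\]
This law is increasing, convex, and locally $C^{1,\theta}$. The function $3/R+p(R)$ is strictly convex, has its minimum at $1$, and tends to infinity at $0$ and $\infty$. Each $R_-\in(0,1)$ therefore determines a shock with $R_+>1$ that satisfies the strict Lax inequalities and \eqref{eq:chord}. The branches are $(R_-,1)$ and $(1,R_+)$, and $|\cS'(r)|\ge|r-1|^\theta$. Hence \eqref{eq:osgood2} fails, and there is no weak profile for any $\alpha>0$.
\end{example}

\begin{example}[Condition (C3) cannot be omitted]
Start from a smooth $\cS$ that satisfies \eqref{eq:chord} and equals $1$ on a subinterval. Inside that subinterval, add disjoint parabolic caps whose widths and heights are proportional to $n^{-2}$, $n\ge1$. The result is Lipschitz and satisfies (C1) and (C2). By \eqref{eq:Ybound}, each half $J$ of the $n$th cap has $\ell(J)\ge c_0/n$ for a constant $c_0>0$. Thus (C3) fails.
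\end{example}

\subsection{Regularity at the sonic set}

\begin{proposition}[Slope of the monotone profile]\label{prop:regularity}
Let $p\in C^2(\bar I)$ and assume \eqref{eq:chord}. Then Theorem~\ref{thm:main}\textup{(ii)} holds. If $R_s=R(\xi_s)$ is sonic and $p''(R_s)\ge0$, then
\begin{equation}\label{eq:rate}
|R(\xi)-R_s|=|\xi-\xi_s|^{2/(2+a_s)+o(1)}\quad(\xi\to\xi_s),\qquad a_s:=-\frac{2p''(R_s)}{\cS''(R_s)}\in[0,2).
\end{equation}
Moreover, $|\dot R|\to\infty$ at the upper end of every arc whose branch has such a density as its top.
\end{proposition}

\begin{proof}
\emph{Step 1: a formula for the slope.}
On an arc of type $(J,\sigma)$, we have $\dot R^2=Z(R)$, where
\[
Z(r):=\frac{r^2\,Y_{J,\sigma}(\cS(r))}{\cS'(r)^2}.
\]
This function is positive and $C^1$, so arcs are $C^2$. Let $\gamma_r$ solve $\gamma_r'=-\cS'(\gamma_r)$ with $\gamma_r(0)=r$, and let $T(r)\in(0,\infty]$ be the time that $\cS(\gamma_r)$ takes to decrease to $\sigma$. Put $b(r):=p''(r)+\cS'(r)/r$. From $\cS''=-2m^2/r^3-p''$, we compute
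\[
\frac{d}{dt}\log\frac{\cS'(\gamma_r)^2}{\gamma_r^2}=\frac{4m^2}{\gamma_r^3}+2b(\gamma_r).
\]
In both integrals of \eqref{eq:Y}, substitute $\cS(\gamma_r(t))$ for the variable of integration. The exponential factor becomes $\exp(-\int_0^t4m^2\gamma_r^{-3})$, and the last identity gives
\begin{equation}\label{eq:Zflow}
Z(r)=\frac2\alpha\int_0^{T(r)}\cS(\gamma_r(t))\exp\Big(2\int_0^tb(\gamma_r)\Big)\,dt.
\end{equation}
Taking $\sigma=s_J^0$ on every branch defines $Z$ on $I\setminus K$. With this choice, $T(r)$ is the lifetime of $\gamma_r$ in $I$, because $\gamma_r$ cannot reach an equilibrium in finite time.

\emph{Step 2: the lower bound.}
Fix $R_s\in K$, and let $r\to R_s$ in $I\setminus K$. Since $R_s$ is an equilibrium of a Lipschitz vector field, $T(r)\to\infty$ and $\gamma_r\to R_s$ uniformly on bounded time intervals. Fatou's lemma gives
\[
\liminf_{r\to R_s}Z(r)\ge\frac2\alpha\,\cS(R_s)\int_0^\infty\exp\big(2p''(R_s)t\big)\,dt.
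\]
The right side is the value in \eqref{eq:sonic-slope}. The same argument applies to a fixed type $(J,\sigma)$ when $R_s$ is the top of $J$. This proves the last assertion of the proposition.

\emph{Step 3: the upper bound.}
Suppose $p''(R_s)<0$, and let $0<\varepsilon<|p''(R_s)|$. Choose $\delta>0$ so that $b\le p''(R_s)+\varepsilon$ and $\cS\le\cS(R_s)+\varepsilon$ on $[R_s-\delta,R_s+\delta]\subset I$. Let $t_1\in(0,\infty]$ be the first time at which $|\gamma_r-R_s|=\delta$. The times $t<t_1$ contribute at most
\[
\frac{\cS(R_s)+\varepsilon}{\alpha\,(|p''(R_s)|-\varepsilon)}
\]
to \eqref{eq:Zflow}. If $t_1<\infty$, the remaining times contribute $\exp\big(2\int_0^{t_1}b(\gamma_r)\big)Z(\gamma_r(t_1))$. Here $\gamma_r(t_1)$ is nonsonic and is one of the two points $R_s\pm\delta$, while $t_1\to\infty$ as $r\to R_s$. This contribution therefore tends to zero. Letting $\varepsilon\to0$ shows that $Z(r)$ converges to the value in \eqref{eq:sonic-slope}.

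\emph{Step 4: continuity of the slope.}
Extend $Z$ to $K$ by the right side of \eqref{eq:sonic-slope}. On $K$ we have $Z^{-1/2}=(\alpha\max\{-p'',0\}/\cS)^{1/2}$, so Steps 2 and 3 show that $Z^{-1/2}$ is continuous on $I$. At a nonisolated point of $K$, we have $\cS''=0$, so $p''=-2m^2/r^3$ and $Z=z^2$. The isolated points are countable. Hence $d\ell=Z^{-1/2}dr$, $\Xi\in C^1(I)$, and $\dot R=\sqrt{Z(R)}$ everywhere.

At a sonic density with $p''\ge0$, we have $\cS''\le-2m^2/R_+^3$. Such densities cannot accumulate in $\bar I$, because Rolle's theorem would give $\cS''=0$ at the limit point. So there are finitely many.

\emph{Step 5: the rate.}
In terms of $Z$, equation \eqref{eq:linear} reads $\cS'Z'=2\cS/\alpha+2bZ$. If $p''(R_s)\ge0$, then $Z\to\infty$ at $R_s$, and so $(r-R_s)Z'/Z\to-a_s$. Thus $Z(r)=|r-R_s|^{-a_s+o(1)}$. Integrating $Z^{-1/2}$ gives \eqref{eq:rate}.
\end{proof}

The exponent in \eqref{eq:rate} is the one found in \cite{BTSS}, where two-sided bounds are proved for $p\in C^{2,1}$. The proposition shows that a sonic crossing alone does not force a singularity. For example, if $p=R^\gamma$ with $\gamma>0$, then $\cS$ is strictly concave in $1/R$, so every shock has a profile. The monotone profile is $C^1$ exactly when $\gamma<1$.

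\begin{remark}[Sonic end states]
Suppose in addition that $\cS'(R_+)=0<\cS''(R_+)$. For $r$ near $R_+$, we have $T(r)=\infty$, and \eqref{eq:Zflow} can be written as
\[
\frac{Z(r)}{\cS(r)}=\frac2\alpha\int_0^\infty\exp\Big(\int_0^t\Big(2b-\frac{(\cS')^2}{\cS}\Big)(\gamma_r)\Big)\,dt.
\]
As $r\uparrow R_+$, the inner integrand tends uniformly to $-4\big(\cS''(R_+)+m^2/R_+^3\big)$. Hence
\[
\lim_{\xi\to\infty}\frac{\dot R}{R_+-R}=\frac1{2\sqrt\alpha}\Big(\frac{\cS''(R_+)}{\cS''(R_+)+m^2/R_+^3}\Big)^{1/2}.
\]
The tail is still exponential, but its rate is less than half of the rate $\alpha^{-1/2}$ found in \cite{BTSS} at nonsonic end states. The same holds at $R_-$.
\end{remark}

\section{Nonmonotone profiles and admissibility}\label{sec:nonmono}

We now show that the profile equation never enforces monotonicity. We then list all weak profiles when there is one sonic density.

\subsection{Failure of uniqueness}

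Let $L_J(\sigma)$ denote the length of the domain of an excursion of type $(J,\sigma)$.

\begin{proposition}[Inserting an excursion]\label{prop:nonunique}
Assume \textup{(C1)--(C3)}, and let $R$ be the monotone profile. For each branch $J$, the length $L_J(\sigma)$ is finite and tends to zero as $\sigma\uparrow s_J^1$. There is a family $R_\sigma$, $\sigma\in(s_J^0,s_J^1)$, of nonmonotone weak profiles, no two of which are translates. Under the hypotheses of Proposition~\ref{prop:BV}, $\|R_\sigma-R\|_{W^{1,2}(\RR)}\to0$ as $\sigma\uparrow s_J^1$.
\end{proposition}

Branches do exist, since $|\cS(K)|=0$ and $\cS$ is not constant.

\begin{proof}
Translate so that $R(0)$ is the top of $J$, and write $L=L_J(\sigma)$. By \eqref{eq:arc-energy} and $Y_{J,\sigma}\le Y_J$,
\[
\frac{\sigma L}{\alpha R_+}\le\int_\sigma^{s_J^1}\kappa_J\sqrt{Y_J}\,ds.
\]
The right side equals $4\int\dot U^2d\xi$ for the monotone profile, taken over the bounded interval between $0$ and $R^{-1}(\phi_J(\sigma))$. It is therefore finite, and it tends to zero as $\sigma\uparrow s_J^1$.

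Let $R_\sigma$ equal $R(\xi)$ for $\xi\le0$, the excursion of type $(J,\sigma)$ on $(0,L)$, and $R(\xi-L)$ for $\xi\ge L$. This is a weak profile by Theorem~\ref{thm:structure}. It has exactly one excursion, whose turning density determines $\sigma$.

For the last claim, $\|R_\sigma-R\|_{L^1}\le2(R_+-R_-)L$, and both functions are bounded. By \eqref{eq:arc-energy}, $\int_0^L\dot R_\sigma^2\,d\xi\le CL$. Finally, $\dot R\in L^2(\RR)$ by \eqref{eq:energy-bound}, so $\dot R(\cdot-L)\to\dot R$ in $L^2(\RR)$ and $\int_0^L\dot R^2d\xi\to0$.
\end{proof}

\begin{remark}[Consequence for stability]
The stability of IGR profiles is raised as a question in \cite{BTSS}. Each $R_\sigma$ gives an exact traveling wave, which stays at a fixed positive distance from all translates of $R$. Thus, for the pressures of Proposition~\ref{prop:BV}, the monotone wave is not asymptotically orbitally stable in $W^{1,2}$ within the class of all weak solutions. An asymptotic stability theorem must restrict the solutions or the perturbations further.
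\end{remark}

\subsection{Classification for a single sonic density}

The hypotheses of the next two results hold in the setting of \cite{BTSS}, where $\cS$ is strictly concave and $p',p''\ge0$ on $I$. A \emph{gap} of a compact set $F\subset\RR$ is a bounded component of $\RR\setminus F$.

\begin{theorem}[All weak profiles]\label{thm:classification}
Let $p\in C^{1,1}(\bar I)$ with $p'\ge0$. Assume \eqref{eq:chord} and $K=\{R_s\}$. Associate with a weak profile the set $F:=R^{-1}(R_s)$ and the sign of $R-R_s$ on each gap of $F$. This is a bijection from the weak profiles onto the nonempty compact null sets $F\subset\RR$ with an arbitrary sign attached to each gap. The monotone profiles correspond to the one-point sets.
\end{theorem}

\begin{proof}
\emph{Step 1: an excursion is determined by its branch and its length.}
Let $J$ be one of the two branches, so that $\cS(J)=(0,s_*)$ with $s_*:=\cS(R_s)$. Drop the index $J$, and write $Y=Y_{J,\sigma}$. By \eqref{eq:linear},
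\[
\frac1{\phi\sqrt Y}=\frac{\alpha\phi}{s}\Big(\big(\sqrt Y\big)'+\frac\kappa2\sqrt Y\Big).
\]
Since $Y$ vanishes at $\sigma$ and at $s_*$, integration by parts gives
\[
L(\sigma)=2\int_\sigma^{s_*}\frac{ds}{\phi\sqrt Y}=2\alpha\int_\sigma^{s_*}\omega\sqrt{Y}\,ds,\qquad \omega:=\frac{\kappa\phi}{2s}-\Big(\frac\phi s\Big)'.
\]
Using $\phi'=(\phi')^2\cS'(\phi)$, we find
\[
\omega=\frac{(\phi')^2}{s}\Big(\frac{m^2}{\phi^2}+p'(\phi)\Big)+\frac{\phi}{s^2}>0.
\]
The weight $\omega$ does not depend on $\sigma$. Extend $Y_{J,\sigma}(s)$ by zero for $s\le\sigma$. By \eqref{eq:Y}, it is then continuous in $\sigma$, and strictly decreasing for $\sigma<s$. Since $L$ is finite, it is strictly decreasing, and it is continuous by dominated convergence.

Proposition~\ref{prop:nonunique} gives $L(\sigma)\to0$ as $\sigma\uparrow s_*$. By \eqref{eq:Ybound},
\[
L(\sigma)\ge2\sqrt\alpha\,\frac{R_-}{R_+}\log\frac{s_*}\sigma\to\infty\qquad(\sigma\downarrow0).
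\]
Hence $L:(0,s_*)\to(0,\infty)$ is a bijection.

\emph{Step 2: injectivity.}
For a weak profile, $F$ is nonempty and compact. Almost everywhere on $F$, we have both $\dot R=0$ and $|\dot R|=z(R_s)>0$, so $|F|=0$. By Theorem~\ref{thm:structure}, $R$ is a crossing on each of the two unbounded components of $\RR\setminus F$ and an excursion on each gap. The crossings are fixed by $\min F$ and $\max F$. By Step 1, each excursion is fixed by its gap and its sign.

\emph{Step 3: surjectivity.}
Given $F$ and the signs, set $R=R_s$ on $F$. Place the two halves of the monotone profile on $(-\infty,\min F)$ and $(\max F,\infty)$. On each gap $B$, place the excursion of length $|B|$ with the prescribed sign. By \eqref{eq:arc-energy}, $R-R_s\in W_0^{1,2}(B)$ and $\int_B\dot R^2\,d\xi\le C|B|$, with $C$ independent of $B$. The gaps are disjoint and have finite total length, so the sum of these functions, extended by zero, converges in $W^{1,2}(\RR)$. Thus $R$ is locally absolutely continuous. Since $|F|=0$, Theorem~\ref{thm:structure} shows that $R$ is a weak profile.
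\end{proof}

In particular, a weak profile may be sonic on a Cantor set. The next result is an IGR analogue of the selection principle in \cite{GJCP}.

\begin{corollary}[Selection by a one-sided bound]\label{cor:oleinik}
In Theorem~\ref{thm:classification}, assume also that $p\in C^2(\bar I)$ and $p''(R_s)\ge0$. A weak profile has $\dot U$ essentially bounded above if and only if it is monotone and $m>0$.
\end{corollary}

\begin{proof}
Recall that $\dot U=-m\dot R/R^2$. A nonmonotone profile contains an excursion. By Proposition~\ref{prop:regularity}, $\dot R$ tends to $+\infty$ at one end of the excursion and to $-\infty$ at the other, so $\dot U$ is unbounded above. For the monotone profile, $\dot R$ is positive and unbounded. Hence $\dot U$ is bounded above exactly when $m>0$.
\end{proof}

\section{Conclusion}

We have determined which Rankine--Hugoniot discontinuities with nonzero mass flux have an IGR profile, for every continuous equation of state. For $C^{1,1}$ pressures, the answer is the chord condition, so IGR and viscosity resolve the same compressive shocks. Below this regularity there are further obstructions, and physically admissible rarefaction shocks have no IGR profile. The monotone profile is always unique modulo translation, and by \eqref{eq:occupation} it is the narrowest weak profile. It is never the only one.

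These results concern traveling waves. We have not addressed whether the monotone profile attracts nearby solutions within a suitable admissible class. Corollary~\ref{cor:oleinik} suggests a one-sided bound on $u_x$ as the admissibility condition in the convex case.

\appendix

\section{The chord condition from the physical equation of state}\label{app}

This appendix shows that the usual thermodynamic hypotheses imply \eqref{eq:chord} for shocks of any strength. That implication belongs to classical shock theory \cite{Bethe,Weyl,MP}, and we include a short proof for completeness.

Let the specific internal energy $\epsilon(v,\eta)$ be a $C^3$ function of the specific volume $v>0$ and the entropy $\eta$ on an open rectangle. Assume that the temperature $\Theta:=\epsilon_\eta$ is positive. The pressure is $P:=-\epsilon_v$, and the Gr\"uneisen coefficient is $\Gamma:=vP_\eta/\Theta$. Eliminating $\eta$ gives a $C^2$ equation of state $\tilde p(\rho,e)$.

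\begin{proposition}[Bethe fluids]
Suppose that $P_{vv}>0$ and $\Gamma\ge-2$. Then every pair of end states as in Assumption~\ref{ass} satisfies \eqref{eq:chord}. Consequently, a weak profile exists and all conclusions of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
Set $F(v,\eta):=\epsilon(v,\eta)-e(1/v)$. By \eqref{eq:fields}, $e(1/v)$ is quadratic in $v$, so $F_\eta=\Theta>0$ and $F_{vvv}=-P_{vv}<0$. Let $\eta(v)$ solve $F(v,\eta(v))=0$. Then
\[
f(v):=\cS(1/v)=F_v(v,\eta(v)),\qquad \eta'=-f/\Theta.
\]
Put $v_2:=1/R_-$, let $v_1\in[1/R_+,v_2)$ be any zero of $f$, and write $\eta_i:=\eta(v_i)$. We claim that $f'(v_1)>0$.

Suppose not, and let $g:=F(\cdot,\eta_1)$. Then $g(v_1)=g'(v_1)=0$, $g''(v_1)=f'(v_1)\le0$, and $g'''<0$. Hence $F(v_2,\eta_1)=g(v_2)<0=F(v_2,\eta_2)$, so $\eta_1<\eta_2$. The function $\Phi:=vF_v-2F$ satisfies
\[
\Phi_\eta=-(\Gamma+2)\Theta\le0,\qquad\Phi(v_2,\eta_2)=0,
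\]
and therefore $\Phi(v_2,\eta_1)\ge0$. On the other hand, $\psi:=\Phi(\cdot,\eta_1)=vg'-2g$ has $\psi(v_1)=0$, $\psi'(v_1)\le0$, and $\psi''=vg'''<0$. Thus $\psi(v_2)<0$, a contradiction.

It follows that $f>0$ just to the right of $1/R_+$. At a first further zero in $(1/R_+,v_2)$ we would have $f'\le0$, which the claim excludes. Hence $f>0$ on $(1/R_+,1/R_-)$.
\end{proof}

\end{document}
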